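\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\muu}{{\boldsymbol{\mu}}}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
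\newtheorem{case}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{theorem}

\title[Representations of finite Cremona subgroups]
{Representation dimension of finite subgroups of the space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite group acting faithfully on a complex rationally
connected threefold has a faithful linear representation of dimension
at most $15$. The bound is sharp, already for subgroups of the Cremona
group of rank $3$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{case}
The \textit{representation dimension} $\rdim G$ of a finite group $G$
is the least dimension of a faithful complex representation of $G$.
For a field $\Bbbk$, let $c_n(\Bbbk)$ be the least $m$ such that every
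finite subgroup of the Cremona group $\Cr_n(\Bbbk)$ embeds into
$\GL_m(\Bbbk)$. These numbers were studied by Duncan, Heath and Urech
\cite{DHU}. They proved that
\[
c_2(\CC)=8,\qquad 15\le c_3(\CC)\le 62208,
\]
and left the value of $c_3(\CC)$ open.
\end{case}

We show that their lower bound is the exact value. The upper bound
does not require the threefold to be rational.

\begin{theorem}\label{main}
Let $G$ be a finite group of birational selfmaps of a complex
rationally connected threefold. Then $G$ embeds into $\GL_{15}(\CC)$.
\end{theorem}

\begin{corollary}\label{cor-main}
If a field $\Bbbk$ of characteristic $0$ contains all roots of unity,
then $c_3(\Bbbk)=15$.
\end{corollary}

\begin{remark}
As in the work of Prokhorov and Shramov on Jordan constants
\cite{PS17}, the problem reduces to conic bundles, del Pezzo fibrations
and $G$-Fano threefolds. For Gorenstein $G$-Fano threefolds of large
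degree we rely on the classification in \cite{P13}. No classification
is available in the non-Gorenstein case. There we study the action on
sections of $-mK_X$, $m\le4$, using Ambro's ladders \cite{Am} and
Alexeev's minimal model program for linear systems \cite{Al}. This
includes the case $|-K_X|=\varnothing$, which also arises in Loginov's
classification of abelian groups acting on rationally connected
threefolds \cite{Lo}.
\end{remark}

Section \ref{s-ex} contains the extremal example and some elementary
remarks. Sections \ref{s-ext} and \ref{s-fib} deal with groups
preserving a fibration, and Sections \ref{s-fano}--\ref{s-nongor} with
Fano threefolds. The proof is completed in Sect.~\ref{s-proof}.

\par\smallskip\noindent
\textbf{Notation.}
The ground field is $\CC$. A \textit{polyhedral} group is a finite
subgroup of $\PGL_2(\CC)$. By $\muu_n$, $\Alt_n$, $\Sym_n$ we denote
the cyclic, alternating and symmetric groups. For the equivariant
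minimal model program ($G$-MMP) we refer to \cite{P21}. For terminal
singularities, baskets and the Riemann--Roch formula we refer to
\cite{Re}.

\section{Examples and remarks}\label{s-ex}

\begin{example}[cf.\ \cite{DHU}]
The Heisenberg subgroup $\muu_2^4\subset\PGL_4(\CC)$ has normalizer
$G=\muu_2^4.\Sym_6$, which is defined over a cyclotomic field. It
permutes the $15$ non-trivial characters of $\muu_2^4$ transitively,
so $\rdim G\ge15$.

For $\Bbbk$ as in Corollary \ref{cor-main}, a finite subgroup of
$\Cr_3(\Bbbk)$ embeds into $\Cr_3(\CC)$, and all its complex
representations are defined over $\Bbbk$. Thus the corollary follows
from Theorem \ref{main}.
\end{example}

\begin{remark}
We use the following facts without comment.
\begin{itemize}
\item For $H\subset G$ we have $\rdim G\le[G:H]\rdim H$.
\item If a representation $V$ of $G$ is faithful on a normal subgroup
$N$, then $\rdim G\le\dim V+\rdim G/N$.
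\item Polyhedral groups have $\rdim\le3$, and finite subgroups of
$\Cr_2(\CC)$ have $\rdim\le8$ \cite[Theorem 1.2]{DHU}.
\end{itemize}
\end{remark}

\begin{remark}\label{rem-lin}
Let $G$ act on a projective variety and preserve the class of a line
bundle $\mathscr A$. The obstruction to linearizing $\mathscr A$ lies
in $H^2(G,\CC^*)$ and is additive in $\mathscr A$ (see \cite{BCDP}).
It vanishes for the canonical bundle and for invariant divisors. It is
killed by $h^0(\mathscr A)$, being the class of the projective
representation on $H^0(\mathscr A)$.
\end{remark}

\begin{remark}\label{rem-semi}
Let $G$ act on a field $\KK\supset\CC$ over $\CC$ with kernel $N$, and
semilinearly on a finite-dimensional $\KK$-vector space. The resulting
linear representation of $N$ is defined over $\CC$. Its character is
invariant under conjugation by $G$.
\end{remark}

\begin{remark}\label{rem-dp}
Let $F$ be a del Pezzo surface of degree $\le6$ or a form of
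$\PP^1\times\PP^1$. Then $\Aut(F)$ acts faithfully on the following
canonically defined space of dimension $\le6$:
\begin{itemize}
\item $R_+/R_+^2$, where $R$ is the anticanonical ring, if $K_F^2\le5$;
\item $H^0(-K_F)$ modulo the equation of the hexagon of lines, if
$K_F^2=6$;
\item $H^0(T_F)$, if $K_F^2=8$.
\end{itemize}
\end{remark}

\section{Group extensions}\label{s-ext}

\begin{lemma}\label{clifford}
Let $\rho$ be an irreducible representation of a normal subgroup
$N\subset G$ and let $H\subset G$ be the stabilizer of its character.
Assume that $H/N$ is polyhedral or has order $\le8$. Then some
representation of $G$ restricts on $N$ to one or two copies of the sum
of the distinct conjugates of $\rho$.
\end{lemma}

\begin{proof}
By Clifford theory \cite[Ch.~11]{Is} there is a class
$\alpha\in H^2(H/N,\CC^*)$ such that $\rho\otimes U$ is a linear
representation of $H$ for every projective representation $U$ of $H/N$
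of class $\alpha$. We can take $\dim U\le2$. Indeed, a polyhedral group
has at most one non-trivial class, and it comes from the action on
$\PP^1$; and an irreducible $U$ always satisfies
$(\dim U)^2\le|H/N|$. Now induce $\rho\otimes U$ to $G$.
\end{proof}

\begin{corollary}\label{six}
Assume that $G/N$ is polyhedral and that $N$ has a faithful
representation of dimension $\le6$ with $G$-invariant character. Then
$\rdim G\le2\cdot6+3=15$.
\end{corollary}

\begin{proposition}\label{central}
Let $z\in G$ be a central involution such that
$\Gamma=G/\langle z\rangle$ embeds into $\Cr_2(\CC)$. Then
$\rdim G\le15$.
\end{proposition}

\begin{proof}
For $A\subset\Gamma$ denote by $\tilde A$ its preimage in $G$. Call a
representation \textit{odd} if $z$ acts by $-1$. Let $d$ be the least
dimension of a non-zero odd representation of $G$, so that
$\rdim G\le d+\rdim\Gamma$. The squares of the dimensions of the odd
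irreducible representations add up to $|\Gamma|$. A normal subgroup of
odd order in $\Gamma$ lifts to a normal subgroup of $G$, so it may be
factored out when we bound $d$.

The group $\Gamma$ acts on a rational surface $S$ which is either an
equivariant conic bundle or a del Pezzo surface with
$\Pic(S)^\Gamma\simeq\ZZ$ \cite{DI}.

\smallskip\noindent\textbf{Case $1^o$: $S$ is a conic bundle.}
Let $Q\subset\Gamma$ be the kernel of the action on the base. Both $Q$
and $\Gamma/Q$ are polyhedral. By Remark \ref{rem-semi}, the
three-dimensional adjoint representation $\Ad$ of $Q$ has invariant
character. We verify the hypothesis of Corollary \ref{six} for
$N=\tilde Q$.

Let $Q=\muu_2^2$, $\Alt_4$, $\Sym_4$ or $\Alt_5$. If $\tilde Q$ has odd
one-dimensional representations, their number is $4$, $3$, $2$ or $1$,
respectively. Take their sum, and add $\Ad$ if $Q\ne\muu_2^2$.
Otherwise $\tilde Q$ defines the same class in $H^2(Q,\CC^*)$ as the
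binary polyhedral group. Then it has $1$, $3$, $2$ or $2$ odd
two-dimensional representations, all faithful, and we take their sum.

In the remaining cases $Q$ has a characteristic cyclic subgroup $C$
such that either $Q=C$, or $Q$ is dihedral of order $2|C|\ge6$. As
$\Ad$ is invariant, $\Gamma$ acts on $C$ by $c\mapsto c^{\pm1}$. Fix an
odd character $\chi$ of the abelian group $\tilde C$. The set $\Omega$
of odd characters $\psi$ with $\psi^2=\chi^{\pm2}$ is $G$-invariant,
and $|\Omega|\le4$. If an element of $Q\setminus C$ fixes some
$\psi\in\Omega$, then $\chi^2=\chi^{-2}$ and $|\Omega|\le2$. Hence the
sum of all irreducible representations of $\tilde Q$ lying over
$\Omega$ has dimension $\le4$. Add $\Ad/\Ad^C$ to it.

\smallskip\noindent\textbf{Case $2^o$: $S$ is del Pezzo of degree $\le5$.}
Here $\rdim\Gamma\le5$ (in degree $5$ we have $\Gamma\subset\Sym_5$).
For the Fermat cubic, factor out $\Gamma\cap\muu_3^3$. By the lists of
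automorphism groups in \cite[\S6]{DI}, we then have $|\Gamma|\le120$ or
$|\Gamma|\in\{144,160,168,192,336\}$. Among these numbers only $144$ is
a sum of squares of integers $\ge11$. So $d\le10$, unless
$|\Gamma|=144$ and $d\le12$. In the last case $K_S^2=1$, so $\Gamma$
has a fixed point and $\rdim\Gamma\le2$.

\smallskip\noindent\textbf{Case $3^o$: $S=\PP^2$.}
If $\Gamma$ fixes a point, blow it up and apply Case $1^o$. A primitive
$\Gamma$ is $\Alt_5$, $\Alt_6$, $\PSL_2(\FF_7)$, or an extension of a
subgroup of $\SL_2(\FF_3)$ by $\muu_3^2$. In all these cases $d\le4$.
Otherwise $\Gamma$ permutes three non-collinear points transitively.
We blow them up and pass to the next case.

\smallskip
From now on $S$ is the del Pezzo surface of degree $6$ or
$\PP^1\times\PP^1$. Then $\rdim\Gamma\le6$, and we show that $d\le8$.
If $S=\PP^1\times\PP^1$, we may assume that $\Gamma\subset Q\wr\muu_2$,
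where $Q$ is polyhedral and $\Gamma'=\Gamma\cap(Q\times Q)$ surjects
onto both factors.

\smallskip\noindent\textbf{Case $4^o$: $K_S^2=6$, or $Q=\Alt_4$, $\Sym_4$.}
Let $A$ be the intersection of $\Gamma$ with the torus, respectively
with $\muu_2^2\times\muu_2^2$. Factoring out its odd part, we may
assume that $A$ is an abelian $2$-group of rank $\le4$. The Sylow
$3$-subgroup $P$ of $\Gamma/A$ is normal of index $\le8$ and fixes no
non-trivial element of $A$.

Let $Z$ be the center of $\tilde A$. The odd irreducible
representations of $\tilde A$ have dimension $\le4$ and are determined
by their central characters. So they form a torsor under the character
group of $Z/\langle z\rangle$, a $2$-group in which $P$ fixes only the
identity. Therefore exactly one of them is $P$-invariant, and this one
is $G$-invariant. Its canonical extension to the preimage of $P$
\cite[Corollary 8.16]{Is} is $G$-invariant too. By Lemma \ref{clifford},
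$d\le8$.

\smallskip\noindent\textbf{Case $5^o$: $Q=\Alt_5$.}
Then $\Gamma'\simeq\Alt_5$ or $\Alt_5\times\Alt_5$. So $\tilde\Gamma'$
has an odd representation of dimension $\le4$, and $d\le8$.

\smallskip\noindent\textbf{Case $6^o$: $Q$ is cyclic or dihedral.}
Then $\Gamma$ normalizes a torus $T=(\CC^*)^2$. Put $A=\Gamma\cap T$.
The quotient $W=\Gamma/A$ is a group of symmetries of the square, and
we may assume that $A$ is a $2$-group. The odd irreducible
representations of $\tilde A$ have dimension $\le2$. Inducing, we get
$d\le8$, unless $|W|=8$ and $\tilde A$ is non-abelian. In that case it
suffices to find an odd irreducible $\rho$ fixed by an involution of
$W$, since such a $\rho$ extends to a subgroup of index $4$.

Identify the torsion of $T$ with $\QQ(i)/\ZZ[i]$. Then $A$ is generated
by $a=(1+i)^{-n}$ and $b=ia$ for some $n\ge2$, and $W$ acts on $a,b$ by
all signed permutations. The center of $\tilde A$ is the preimage of
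$2A$. Hence $\rho$ is determined by the scalars $x=\rho(\tilde a^2)$
and $y=\rho(\tilde b^2)$, which do not depend on the lifts
$\tilde a,\tilde b$. The pairs $(x,y)$ that occur form a $W$-invariant
coset of the character group of $2A\simeq\ZZ[i]/(1+i)^{n-2}$ in
$(\CC^*)^2$. Depending on the parity of $n$, this coset has the form
\[
\{x^e=\varepsilon_1,\ y^e=\varepsilon_2\}\quad\text{or}\quad
\{(xy)^e=\varepsilon_1,\ (x/y)^e=\varepsilon_2\}.
\]
By invariance $\varepsilon_1=\varepsilon_2$. So the coset contains a
point with $x=y$, respectively $y=1$. This point is fixed by a
reflection.
\end{proof}

\section{Conic bundles and del Pezzo fibrations}\label{s-fib}

\begin{lemma}\label{line}
Let a finite group $H$ act on the function field $\KK$ of a rational
surface with kernel $N$. Let $H$ act semilinearly on a one-dimensional
$\KK$-vector space, on which $N$ acts by a character $\chi$. Then $H$
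has a non-zero representation $U$ on which $N$ acts by $\chi$ and such
that either $\dim U\le2$, or $\dim U\le4$ and $\ker U\subset N$.
\end{lemma}

\begin{proof}
Let $S$ be an $H/N$-minimal model of $\KK$. The given space is the
generic fiber of an $H$-linearized line bundle $\mathscr L$ on $S$. We
may tensor $\mathscr L$ with any $H/N$-linearized bundle.

If $S$ is not $\PP^2$ or $\FF_n$, then $\Pic(S)^H$ is generated by
$K_S$ and, for a conic bundle, the class $F$ of a fiber. On $\FF_n$,
$n>0$, the negative section is invariant. So by Remark \ref{rem-lin}
we may assume that $\mathscr L$ is one of
\[
\OOO_S,\quad\OOO_S(F),\quad\OOO_{\PP^2}(\pm1),\quad
\OOO_{\PP^1\times\PP^1}(1,1).
\]
Take $U=H^0(\mathscr L)$ or $H^0(\mathscr L^{-1})^\vee$. If $\dim U>2$,
then $\mathscr L^{\pm1}$ is very ample, so $\ker U\subset N$.
\end{proof}

\begin{proposition}\label{fibration}
Let $G$ act faithfully on a threefold that has an equivariant dominant
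rational map to a rational curve or surface with rationally connected
general fibers. Then $\rdim G\le15$.
\end{proposition}

\begin{proof}
By the relative $G$-MMP we may assume that the map is a $G$-Mori fiber
space $X\to B$ with $B$ rational of dimension $1$ or $2$. Let $F$ be
the generic fiber, let $\KK=\CC(B)$, and let $N\subset\Aut(F)$ be the
kernel of the action on $B$. We may assume that $N\ne1$.

\smallskip\noindent\textbf{Case $\dim B=2$.}
Here $N$ is polyhedral and $G/N\subset\Cr_2(\CC)$. If $|N|=2$, apply
Proposition \ref{central}. If $N=\Alt_4$, $\Sym_4$ or $\Alt_5$, then
$G$ embeds into $\Aut(N)\times G/N$, so $\rdim G\le4+8$.

Otherwise consider the lines in $H^0(T_F)$ on which $N$ (if
$N=\muu_2^2$) or its largest cyclic subgroup (if $N\ne\muu_2^2$) acts
by a non-trivial character. There are two or three of them, $G$
permutes them, and only $1\in N$ fixes them all pointwise. Choose a
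line in each $G$-orbit, apply Lemma \ref{line} to its stabilizer, and
induce $U$ to $G$. The sum $V$ of these representations is faithful on
$N$. If all the $U$ have dimension $\le2$, then $\rdim G\le6+8$.
Otherwise $\ker V\subset N$, so $V$ is faithful, and $\dim V\le12$.

\smallskip\noindent\textbf{Case $\dim B=1$.}
By minimality $K_F^2\ne7$ and $F$ is not a form of $\FF_1$. If
$K_F^2\le8$, apply Remarks \ref{rem-semi}, \ref{rem-dp} and Corollary
\ref{six}.

Let $F_{\bar\KK}=\PP^2$, with coordinates chosen so that
$N\subset\PGL_3(\CC)$. An element of $G$, extended to $F_{\bar\KK}$, is
the product of a field automorphism over $\CC$ and a projective
transformation. Hence it acts on $N$ in the same way as an element of
the normalizer of $N$ in $\PGL_3(\CC)$. Let $H$ be the group of all
elements of this normalizer that act on $N$ as elements of $G$. It
contains the centralizer $Z$ of $N$, and there is a surjection
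$G\to H/Z$.

If $Z=1$, then $G$ embeds into $\PGL_3(\CC)\times G/N$, and
$\rdim G\le11$. If the reductive group $H$ is reducible or imprimitive,
then it embeds into $\GL_2(\CC)$ or acts on the sextic del Pezzo
surface. So it has a faithful representation of dimension $\le6$, and
Corollary \ref{six} applies.

Finally, let $H$ be primitive and $Z\ne1$. Then $N$ is irreducible, so
$Z$ and $H$ are finite. Since $N$ and $Z$ are commuting normal
subgroups, the list of primitive groups gives $N=Z=\muu_3^2$, and $H/Z$
is $\muu_4$, the quaternion group, or $\SL_2(\FF_3)$. As a quotient of
the polyhedral group $G/N$, it must be $\muu_4$. Now apply Corollary
\ref{six} to an orbit of four characters of $N$.
\end{proof}

\section{$G$-Fano threefolds}\label{s-fano}

\begin{assumption}
In the rest of the paper $G$ is a finite group with $\rdim G\ge16$. A
\textit{model} is a Fano threefold $X$ with terminal singularities and
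a faithful action of $G$ such that $\Cl(X)^G$ has rank $1$. By
Proposition \ref{fibration}, the $G$-MMP for a rationally connected
threefold with a faithful action always ends with a model. Our aim is
to show that models do not exist.

For a model $X$ put
\[
L=-K_X,\quad v=L^3,\quad R_m=H^0(X,mL),\quad h_m=\dim R_m.
\]
The spaces $R_m$ are representations of $G$. By Kawamata--Viehweg
vanishing and Serre duality, $H^1(mL)=H^2(mL)=0$ for all $m\in\ZZ$.
Let $\sigma=\sum(r-1/r)$, where $r$ runs over the indices in the basket
of $X$. Then $L\cdot c_2=24-\sigma$.
\end{assumption}

\begin{lemma}[cf.\ \cite{PS17}]\label{local}
Let a finite group $H$ act faithfully on a three-dimensional terminal
singularity. Then $\rdim H\le5$. If it is a cyclic quotient
singularity, then $\rdim H\le3$.
\end{lemma}

\begin{proof}
Let $r$ be the index. A central extension of $H$ by $\muu_r$ acts
faithfully on the index-one cover, hence on its cotangent space $T$,
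and $\dim T\le4$. Let $\lambda$ be the character of the action on the
fiber of the canonical bundle of the cover. It is faithful on $\muu_r$.
Write $T=\bigoplus T_a$, where $\muu_r$ acts on $T_a$ by $\lambda^a$
and the integers $a$ are distinct modulo $r$. Then
$V=\bigoplus T_a\otimes\lambda^{-a}$ and $\lambda^r$ are
representations of $H$, and their sum is faithful.

For a quotient singularity $\frac1r(b,-b,1)$ we have $\det T=\lambda$.
We can choose the integers $a$ so that $\sum a\dim T_a=1+r$. For $r=2$
take $a=1$; for $r\ge3$ this is possible because some $T_a$ is a line.
Then $\det V=\lambda^{-r}$, so $V$ itself is faithful.
\end{proof}

\begin{lemma}\label{basic}
Let $X$ be a model.
\begin{enumerate}
\item Every $G$-orbit in $X$ has at least $4$ points. An orbit of
cyclic quotient singularities has at least $6$ points.
\item $X$ contains no invariant irreducible rational curve or surface,
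and no invariant reduced connected curve $Z$ with $H^1(\OOO_Z)=0$.
\item If $D\equiv aL$ is a non-zero invariant effective integral
divisor, then $a\ge1$ and $(X,\frac1aD)$ is log canonical.
\item $v\le72-3\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Lemma \ref{local}.

(2) The group acts faithfully on the total space of the normal bundle
of an open part of an invariant curve or surface. For a rational curve
or surface this contradicts Proposition \ref{fibration}. A curve $Z$ as
in the statement is a tree of smooth rational curves. So it has a fixed
point or an invariant component.

(3) Otherwise there is an invariant effective $\QQ$-divisor $\Delta$
such that $-(K_X+\Delta)$ is ample and $(X,\Delta)$ is log canonical
but not klt. After an equivariant perturbation the non-klt locus is a
disjoint union of conjugate minimal centers (see \cite[\S3]{PS16}). By
Nadel vanishing it is connected, hence irreducible. By subadjunction
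\cite{Ka98} it is of Fano type, so it is a point or a rational curve or
surface. This contradicts (1) and (2).

(4) Suppose that $T_X$ is not semistable with respect to $L$. Its
maximal destabilizing subsheaf is $G$-invariant and has positive slope.
It is therefore a foliation with algebraic, rationally connected
general leaves \cite{KST}, contrary to Proposition \ref{fibration}. So
$T_X$ is semistable. Bogomolov's inequality on a general surface in
$|mL|$, with $m$ large and divisible, gives $v\le3L\cdot c_2$.
\end{proof}

\begin{corollary}\label{baskets}
The indices in the basket of a non-Gorenstein model form one of the
collections
\[
(2^n),\ 6\le n\le15;\qquad(3^n),\ 6\le n\le8;\qquad(4^6);\qquad(2^4,4^4).
\]
In particular, $\sigma\ge9$.
\end{corollary}

\begin{proof}
A point of index $r>1$ that is not a cyclic quotient contributes at
least two points of index $r$ to the basket. The only exception is type
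$cAx/4$, which contributes one point of index $4$ and at least one of
index $2$. By Lemma \ref{basic}(1), an orbit of points of index $2$,
$3$, $4$, or $\ge5$ contributes at least $9$, $16$, $21$, or $28$ to
$\sigma$, respectively. Now use $\sigma<24$.
\end{proof}

As all the indices are $\le4$, the Riemann--Roch formula reads
\begin{equation}\label{RR}
h_m=\frac{m(m+1)(2m+1)}{12}\,v+2m+1
-\sum_{r}\sum_{j=1}^m\frac{\bar\jmath\,(r-\bar\jmath)}{2r},
\end{equation}
where $\bar\jmath$ is the least non-negative residue of $j$ modulo $r$.

\begin{lemma}\label{curve}
Let $C$ be a smooth irreducible curve on a smooth projective surface
$S$ with $q(S)=0$. Suppose that $g\in\Aut(S)$ preserves $C$ and fixes
every $2$-form in $H^0(K_S+C)$. Then $g|_C$ is the identity if $C$ has
genus $\ge2$, and a translation if $C$ has genus $1$.
\end{lemma}

\begin{proof}
The residue map $H^0(K_S+C)\to H^0(K_C)$ is surjective, so $g$ acts
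trivially on $H^0(K_C)$.
\end{proof}

\begin{proposition}\label{K3}
Let $X$ be a model with $h_1\ge2$. Assume that a general $S\in|L|$ is a
K3 surface with Du Val singularities, and let $\tilde S$ be its minimal
resolution. Then $h_1\ge16$. Moreover, the moving part of the system
cut out by $|L|$ on $\tilde S$ is free, with general member a smooth
irreducible curve of genus $h_1-2$.
\end{proposition}

\begin{proof}
Put $h=h_1$. Since $H^1(\OOO_X)=0$, the moving part is a complete
system of dimension $h-2$. By \cite{SD} it is free. Either its general
member is smooth and irreducible of genus $h-2\ge2$, or it is a sum
$F_1+\dots+F_{h-2}$ of fibers of an elliptic pencil (an empty sum if
$h=2$).

Let $G_0$ be the kernel of the action on $R_1$. It fixes the regular
$2$-form on $\tilde S$, which is the residue of the inverse of the
equation of $S$. It also fixes the ratios of sections of the moving
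part. So Lemma \ref{curve} applies to $G_0$ and the moving curves.
These curves sweep out $X$ as $S$ varies. In the first case we conclude
that $G_0=1$, and so $h\ge16$.

It remains to exclude the second case. Let $Z=\Bs|L|$, with the reduced
structure. It is non-empty because $L|_S$ is ample. Let $\Lambda$ be
the intersection of $S$ with another general member of $|L|$. The
Koszul complex shows that $\Lambda$ is connected and
$h^1(\OOO_\Lambda)=h-2$. Hence
$\Lambda_{\mathrm{red}}=Z\cup F_1\cup\dots\cup F_{h-2}$ has arithmetic
genus $\le h-2$. Therefore it is a tree of smooth curves, and the
curves in $Z$ are rational. By Lemma \ref{basic}(1),(2), $Z$ is
disconnected. So $h\ge3$. Every connected component of $Z$ meets a
general fiber of the pencil, hence all the $F_i$. As there are no
cycles, $h=3$, and each connected component of $Z$ meets $F_1$ at
exactly one point.

The group $G_0$ acts faithfully on a general $F_1$ by translations. So
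it is abelian and permutes the connected components of $Z$ freely. By
\eqref{RR}, $X$ is not Gorenstein. Let $\Omega\subset Z$ be a $G$-orbit
of non-Gorenstein points and put $k=|\Omega|$. Then $k\le14$, because
the basket $(2^{15})$ would give $v=15/2$, contrary to Lemma
\ref{basic}(4). The representation
$R_1\oplus\CC^\Omega/(\CC^\Omega)^{G_0}$ is faithful of dimension
$3+k-k/|G_0|$. Thus $k=|G_0|=14$, and $\tilde S$ has a symplectic
automorphism of order $14$. This is impossible \cite{Ni}.
\end{proof}

\section{Gorenstein case}\label{s-gor}

We need the following special case of the main theorem of \cite{Am}.

\begin{theorem}[Ambro]\label{ambro}
Let $X$ be a klt Fano threefold and let $H$ be an ample Cartier divisor
numerically proportional to $K_X$. Then $|H|$ is non-empty and has no
fixed components, and $(X,S)$ is plt for a general $S\in|H|$.
\end{theorem}

\begin{proposition}\label{gorenstein}
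No model is Gorenstein.
\end{proposition}

\begin{proof}
Let $X$ be a Gorenstein model. By Theorem \ref{ambro}, Proposition
\ref{K3} applies, so $v=2h_1-6\ge26$. The threefold $X$ has a smoothing
with the same Picard lattice and canonical class (\cite{Na},
\cite[\S6]{P13}). We use the classification in \cite{IP} if
$\rho(X)=1$, and \cite[Theorem 1.2 and \S6]{P13} if $\rho(X)>1$. They
leave the following possibilities. In each case we give an upper bound
for $\rdim G$.

\begin{center}
\begin{tabular}{cp{8.6cm}c}
\hline
$v$&$X$&bound\\
\hline
$64$&$\PP^3$&$15$\\
$54$&a quadric in $\PP^4$&$5$\\
$48$&$\PP^1\times\PP^1\times\PP^1$ or the flag variety of $\PP^2$&$9$\\
$40$&a del Pezzo threefold of degree $5$ in $\PP^6$&$7$\\
$32$&an intersection of two quadrics in $\PP^5$&$15$\\
$30$&an intersection of divisors of tridegrees $(0,1,1)$, $(1,0,1)$,
$(1,1,0)$ in $(\PP^2)^3$&$9$\\
$28$&a threefold with $\rho=2$ having two birational extremal
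contractions onto quadrics in $\PP^4$&$10$\\
\hline
\end{tabular}
\end{center}

For $v=64$ and $48$ use the adjoint representation of $\Aut(X)$. For
the other cases use Remark \ref{rem-lin}. If $v=54$ or $40$, the
obstruction for $\OOO_X(1)$ is killed by $3$ and $5$, respectively by
$2$ and $7$, so it vanishes. If $v=32$, it is killed by $2$, so $G$
acts linearly and faithfully on $\bigwedge^2H^0(\OOO_X(1))$. If $v=28$,
a subgroup of index $\le2$ acts faithfully on a quadric.

If $v=30$, then $G$ permutes the three hyperplane classes $H_i$, which
span the nef cone. We have $L=H_1+H_2+H_3$, $h^0(H_i)=3$ and
$h^0(L-H_i)=8$. So $H_i$ is linearizable for its stabilizer, and $G$
acts faithfully on $\bigoplus H^0(H_i)$.

In all cases $\rdim G\le15$, a contradiction.
\end{proof}

\section{Non-Gorenstein case}\label{s-nongor}

In this section $X$ is a model. Its basket is listed in Corollary
\ref{baskets}.

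\begin{proposition}\label{h0}
$h_1\ne0$.
\end{proposition}

\begin{proof}
Let $h_1=0$. By \eqref{RR} the basket is $(2^{12+e})$ with
$1\le e\le3$, and
\[
v=e/2,\qquad h_2=e+2,\qquad h_3=3e+1.
\]
Since $h_2+h_3\le15$, some $g\ne1$ acts trivially on $R_2\oplus R_3$.

Let $S\in|2L|$ be general. By Theorem \ref{ambro} it is an irreducible
klt surface. We have $K_S=L|_S$, $K_S^2=e$ and $p_g=q=0$. The
restriction maps $R_m\to H^0(S,mK_S)$ are surjective. They commute with
$g$, because $g$ fixes the equation of $S$.

Let $\pi:\tilde S\to S$ be the minimal resolution. Then
$2K_{\tilde S}=\pi^*(2K_S)-E$, where $E$ is the reduced preimage of the
set of non-Gorenstein points of $X$ lying on $S$. These are base points
of $|2L|$. Hence $H^0(2K_{\tilde S})=H^0(2K_S)$, and
$\dim|2K_{\tilde S}|=e$.

Resolve the base points of the moving part of this system, and let $C$
be an irreducible component of a general member. Then $g(C)=C$. Indeed,
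if the member is reducible, the system is the pullback of
$|\OOO_{\PP^1}(e)|$, and $g$ acts trivially on $\PP^1$. Take a non-zero
$t\in H^0(2K_S)$ vanishing on $C$. If a $2$-form $\eta$ has at most a
simple pole along $C$ and no other poles, then $t\eta\in H^0(S,3K_S)$.
So $g$ fixes $\eta$. The curves $C$ sweep out $X$, so by Lemma
\ref{curve} their genus is at most $1$. As $2K_{\tilde S}$ is
effective, $C$ is a fiber of an elliptic fibration $\tilde S\to\PP^1$,
and the moving part is $|eC|$.

Now $2e=2K_S^2\ge e\,\pi^*K_S\cdot C$. Therefore
\[
0<E\cdot C=2\pi^*K_S\cdot C\le4.
\]
Since $\chi(\OOO_{\tilde S})=1$ and $\tilde S$ is not rational, the
fibration has a multiple fiber. So every horizontal curve has degree
$\ge2$ over the base. Thus $\pi(C)$ passes through one or two
non-Gorenstein points of $X$. But the curves $\pi(C)$ are the
components of the general fibers of the map given by $|2L|$. Hence this
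set of points is $G$-invariant, which contradicts Lemma \ref{basic}(1).
\end{proof}

Next we consider the case $h_1=1$. Let $s$ span $R_1$, let $S$ be its
divisor, and let $r\in\{2,3,4\}$ be the Cartier index of $K_X$. By
Lemma \ref{basic}(3) the pair $(X,S)$ is log canonical.

\begin{lemma}\label{reflection}
Let $h_1=1$ and let $g\ne1$ act trivially on $R_1\oplus R_r$. Then $S$
is normal and irreducible, and $g$ fixes it pointwise. Moreover, $g$
acts on $H^0(S,mL)=R_m/sR_{m-1}$ by $\xi^m$, where $\xi^r=1$ and
$\xi\ne1$.
\end{lemma}

\begin{proof}
Let $T\in|rL|$ be general. We first show, by the method of \cite{Am},
that $(X,S+T)$ is log canonical. Otherwise the threshold $c$ of $T$
satisfies $0\le c<1$, and $(X,S+cT)$ has a minimal log canonical center
$Z\subset\Bs|rL|$. The divisor $rL-(K_X+S+cT)\equiv(1-c)rL$ is ample.
So $R_r\to H^0(Z,rL)$ is surjective \cite[Theorem 2.2]{Fu}. On the
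other hand, $H^0(Z,rL)\ne0$ by subadjunction \cite{Ka98} and effective
non-vanishing in dimension $\le2$ \cite[Theorem 3.1]{Ka00}. This is a
contradiction.

Put $\Lambda=S\cap T$. The scheme $S$ is Cohen--Macaulay with
$\omega_S\simeq\OOO_S$, and $T$ is Cartier. So $\Lambda$ is a connected
Gorenstein curve, and $\omega_\Lambda\simeq\OOO_\Lambda(rL)$ is ample.
By log canonicity, $S$ and $T$ are smooth and transversal at the
generic points of $\Lambda$. Thus $\Lambda$ is reduced. As a union of
log canonical centers it is seminormal \cite{KK}, and a seminormal
Gorenstein curve is nodal. Hence $\Lambda$ is a stable curve.

The map $R_r\to H^0(\omega_\Lambda)$ is surjective and commutes with
$g$. So $g$ acts trivially on $\Pic^0(\Lambda)$, and therefore on
$\Lambda$ \cite[Theorem 1.13]{DM}.

Let $x$ be a general point of a component of $\Lambda$, and let $g$ act
on the fiber of $L$ at $x$ by $\xi$. As $g$ fixes the equations of $S$
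and $T$, it acts on the normal spaces to $S$ and $T$ at $x$ by $\xi$
and $\xi^r$. Its determinant on $T_xX$ is $\xi$, so $\xi^r=1$. Thus
$\xi\ne1$, and $g$ is the identity on the component of $S$ through $x$.
Every component of $S$ meets $T$, so $g$ fixes $S$ pointwise. It
follows that $S$ is smooth outside the singular points of $X$. Being
Cohen--Macaulay and connected, it is normal and irreducible.
\end{proof}

\begin{proposition}\label{h1}
$h_1\ne1$.
\end{proposition}

\begin{proof}
Let $h_1=1$. Formula \eqref{RR} gives the following values.
\[
\begin{array}{lccccc}
\hline
\text{basket}&r&v&h_2&h_3&h_4\\
\hline
(2^n),\ 9\le n\le15&2&n/2-4&n-5&3n-21&\\
(3^n),\ n=7,8&3&2n/3-4&n-5&4n-21&\\
(4^6)&4&1/2&1&3&9\\
(2^4,4^4)&4&1&3&7&17\\
\hline
\end{array}
\]
In the first three cases $\dim(R_1\oplus R_r)\le12$. In the last one
the span $R_2^2$ of products has dimension $\ge5$, so
$R_1\oplus R_2/R_1^2\oplus R_4/R_2^2$ has dimension $\le15$. Hence in
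every case there is an element $g$ as in Lemma \ref{reflection}. Since
$sR_{r-1}\subset R_r$, it acts trivially on $R_{r-1}$. As
$\xi^{r-1}\ne1$, we get $h_{r-1}=h_{r-2}$. By the table, $r=2$.

If $n\le12$, consider $R_1\oplus R_3/R_1^3$, of dimension
$3n-21\le15$. A non-trivial element of its kernel acts trivially on
$R_1$, $R_2$ and $R_3$. By Lemma \ref{reflection} it also acts by $-1$
on $R_3/sR_2\ne0$, which is absurd. So $n\ge13$.

The surface $S$ is log canonical and $K_S\sim0$. By Shokurov's
connectedness theorem \cite[Theorem 6.9]{Sh} it has at most two points
that are not Du Val. By Lemma \ref{basic}(1) it has none. Thus $S$ is a
K3 surface and $(X,S)$ is plt. The representation
$R_1\oplus H^0(S,3L)$ has dimension $2n-15\le15$, so some $g'\ne1$ acts
on it trivially.

Suppose that $g'$ fixes $S$ pointwise. Then it has order $3$, and
$\langle g,g'\rangle\simeq\muu_6$. Let $Y=X/\muu_6$ and let
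$\bar S\subset Y$ be the image of $S$. The pair $(Y,\bar S)$ is plt,
and $K_Y+\bar S\sim0$ because $s$ is invariant. The divisor $\bar S$ is
Cartier, because it pulls back to $6S$ and $\muu_6$ acts trivially on
$\OOO_S(6L)$. So $Y$ is a Fano threefold with canonical Gorenstein
singularities, and $-K_Y^3=36v\ge90$. This contradicts the bound
$-K_Y^3\le72$ of \cite{P05}.

So $g'$ is a non-trivial symplectic automorphism of $S$. By Lemma
\ref{curve} and \cite{SD}, the moving part of $|\OOO_S(3L)|$ on the
minimal resolution is $|(2n-17)F|$, where $|F|$ is an elliptic pencil.
Then
\[
L\cdot F\le\frac{3v}{2n-17}=\frac{3(n-8)}{2(2n-17)}<1.
\]
Hence the Cartier divisor $2L$ has degree $1$ on $F$. It determines a
$G$-invariant section of the pencil. The image of this section in $X$
is a point or a rational curve, contrary to Lemma \ref{basic}.
\end{proof}

\begin{proposition}\label{large}
The system $|L|$ has no fixed components and the pair $(X,|L|)$ is
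canonical. Moreover, $h_1\ge16$ and the basket is $(2^n)$ with $n\le9$.
\end{proposition}

\begin{proof}
By Propositions \ref{h0} and \ref{h1}, $h_1\ge2$. Let $M$ be the moving
part of $|L|$, and let $W\to X$ be an equivariant resolution on which
its proper transform $M_W$ is free. We claim that $K_W+M_W$ is
pseudo-effective.

If not, $K_W+tM_W$ is not pseudo-effective for some rational $t>1$.
Following \cite{Al}, run the $G$-MMP for the terminal pair $(W,tM_W)$.
It ends with a model $X'$ such that $(X',M')$ is terminal and
$-K_{X'}\equiv(1+u)M'$ with $u>0$. By \cite[Lemma 1.22]{Al}, a general
$D\in M'$ is smooth and lies in the smooth locus of $X'$. So $D$ is a
del Pezzo surface, and $1\le K_D^2=u^2D^3\le9$. Since $\chi(-D)=0$,
Riemann--Roch gives $D\cdot c_2=12-u(u-1)D^3$. Therefore
\[
\sigma(X')=24-(1+u)D\cdot c_2=12(1-u)+(u-1/u)K_D^2.
\]
This is at most $12-11u-1/u$ for $u\le1$, and at most $12-3u-9/u$ for
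$u\ge1$. In both cases $\sigma(X')<6$. This contradicts Proposition
\ref{gorenstein} and Corollary \ref{baskets}, and proves the claim.

Pushing $K_W+M_W$ forward to $X$, we see that $|L|$ has no fixed
components. Then $K_W+M_W$ is linearly equivalent to an exceptional
divisor, which must be effective. So $(X,|L|)$ is canonical, and a
general member of $|L|$ is a K3 surface with Du Val singularities.

By Proposition \ref{K3}, $h_1\ge16$, and so $v>26$ by \eqref{RR}. Now
Lemma \ref{basic}(4) gives $\sigma<16$, so the basket is $(2^n)$.
Finally, $26+n/2\le v\le72-9n/2$ gives $n\le9$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

Suppose that the theorem fails for $G$, so that models exist. By Lemma
\ref{basic}(4) and \eqref{RR} we can choose a model $X$ with maximal
$h_1$. Put $M=|L|$. For a divisor $D$ on or over $X$ define
\[
\delta(D)=M_W^2\cdot D_W.
\]
Here $\pi:W\to X$ is a resolution on which the proper transform $M_W$
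is free and $D$ appears as a divisor $D_W$. This number does not depend
on $W$.

\begin{lemma}\label{degrees}
The sum of $\delta(E)$ over all exceptional prime divisors $E$ over $X$
is at most $9$. On the other hand, $\delta(D)\ge17$ for every non-zero
invariant effective divisor $D$ on $X$.
\end{lemma}

\begin{proof}
Write $K_W=\pi^*K_X+\sum a_jE_j$ and $M_W=\pi^*L-\sum m_jE_j$. By
Proposition \ref{large}, $m_j\le a_j$ and $m_j\in\frac12\ZZ$. By
Proposition \ref{K3}, the curve $M_W^2$ has genus $h_1-2$, and
\[
d:=M_W^3=2h_1-6\ge26.
\]
By adjunction $(K_W+M_W)\cdot M_W^2=0$. So $\delta(E_j)>0$ implies
$m_j=a_j\ge1/2$. Since $\pi^*L$ and $M_W$ are nef, \eqref{RR} gives
\[
d+\sum a_j\delta(E_j)=\pi^*L\cdot M_W^2\le v=d+n/2.
\]
Hence $\sum\delta(E_j)\le n\le9$.

Let $D\equiv aL$. By Lemma \ref{basic}(3), $a\ge1$ and the multiplicity
of $D$ along $E_j$ is at most $a(1+a_j)$. Therefore
\[
\delta(D)\ge a\Bigl(\pi^*L\cdot M_W^2-\sum(1+a_j)\delta(E_j)\Bigr)
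=a\Bigl(d-\sum\delta(E_j)\Bigr)\ge17.\qedhere
\]
\end{proof}

\begin{case}
It remains to contract a divisor of $X$ while keeping $M$
anticanonical. Over a point of index $2$ there is a divisor $E$ with
discrepancy $1/2$ (Kawamata's appendix to \cite{Sh}). This point lies
in $\Bs M$, so $E$ is crepant for the canonical pair $(X,M)$. By the
equivariant form of \cite[Corollary 1.4.3]{BCHM}, there is a
$G\QQ$-factorial extraction $Y\to X$ of exactly the orbit of $E$. Then
$\Cl(Y)^G$ has rank $2$. We have $K_Y+M_Y\sim0$ with $M_Y$ big, so $Y$
is of Fano type.

Play the equivariant two-ray game on $Y$, starting with the other
extremal ray. After small modifications it ends with a fibration or a
divisorial contraction. A fibration would have rationally connected
fibers, which Proposition \ref{fibration} excludes. So we get a
birational contraction $Y\dashrightarrow X_1$. Its exceptional divisor
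spans the other edge of the invariant effective cone. It is therefore
the proper transform of an invariant divisor $D$ on $X$, whose
components form one orbit.

The pair $(X_1,M)$ is crepant to $(Y,M_Y)$, hence canonical. Since
$\delta(D)>0$, the center of $D$ on $X_1$ lies in the base locus of
$M$. So the components of $D$ have positive discrepancy with respect
to $K_{X_1}$.

Let $X_2\to X_1$ be an equivariant $G\QQ$-factorial terminalization. It
does not extract $D$, and $M\subset|-K_{X_2}|$. The $G$-MMP for $X_2$
ends with a model $X'$ such that $M\subset|-K_{X'}|$ and $D$ is
exceptional over $X'$. By the choice of $X$ we have $M=|-K_{X'}|$.
Lemma \ref{degrees} gives $\delta(D)\ge17$ when applied to $X$, and
$\delta(D)\le9$ when applied to $X'$. This contradiction proves Theorem
\ref{main}.\qed
\end{case}

\end{document}
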